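\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}, ref={\roman*}}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathrm{R}_a}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The Krawczyk--M\"ullner automaticity criterion]{An elementary proof of the Krawczyk--M\"ullner automaticity criterion}
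\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krawczyk and M\"ullner showed that an eigenvector condition on the lengths of return words decides whether a nonperiodic fixed point of a primitive substitution is automatic, and also whether the system it generates has an infinite automatic factor. We prove their theorem by a short counting argument, which uses neither recognizability nor Cobham's theorem and treats one-sided and two-sided sequences together.

The argument needs only that the factor can be cut into boundedly many distinct blocks of length $q$ for infinitely many $q$. It therefore gives a stronger statement, and the relevant case of Cobham's theorem comes out as a corollary.
\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

A fixed point of a substitution may be automatic even though the images of the letters have different lengths. Allouche and Shallit \cite[Sec.\ 7.11, Prob.\ 3]{AS}, and later Allouche, Dekking and Queff\'elec \cite{ADQ}, asked how to tell when this happens. For uniformly recurrent sequences the answer was found by Krawczyk and M\"ullner \cite{KM}; see \cite{CFJR} for a recent application. Their criterion is easy to state and to check, but its proof draws on several substantial theorems about substitutive systems. Our aim is to derive it directly from the definitions.

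Throughout, $\varphi\colon\A\to\A^*$ is a primitive substitution and $x$ is a nonperiodic fixed point of $\varphi$, one-sided or two-sided. A two-sided $x$ is assumed to be \emph{admissible}, meaning that $x_{-1}x_0$ appears in the image of a letter under some power of $\varphi$. We write $X$ for the orbit closure of $x$ and put $a=x_0$. Cutting $x$ in front of every $a$ produces a finite set $\R$ of pieces, the \emph{return words} to $a$. Cutting the words $\varphi(w)$, $w\in\R$, in the same way defines the \emph{return substitution} $\tau\colon\R\to\R^*$. Let $M_\tau$ be its incidence matrix, and let $s$ be the maximal size of a nilpotent Jordan block of $M_\tau$, with $s=0$ if $M_\tau$ is invertible. Finally, consider the row vectors
\[
v_n=(|\varphi^n(w)|)_{w\in\R},\qquad n\geq 0.
\]

\begin{introtheorem}[Krawczyk--M\"ullner \cite{KM}]\label{thm:main}
In this setting, each of the following statements implies all the others:
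\begin{enumerate}
\item\label{c:seq} the sequence $x$ is automatic;
\item\label{c:cod} some nonperiodic coding of $x$ is automatic;
\item\label{c:sys} the system $X$ is automatic;
\item\label{c:fac} some infinite automatic system is a topological factor of $X$;
\item\label{c:eig} $v_s$ is a left eigenvector of $M_\tau$.
\end{enumerate}
\end{introtheorem}

\begin{introexample}
The substitution $a\mapsto abc$, $b\mapsto ac$, $c\mapsto b$ fixes the classical squarefree sequence $x=abcacbabcbac\dots$. The return words to $a$ are $abc$, $acb$, $abcb$, $ac$, and their images are
\[
abc|acb,\qquad abcb|ac,\qquad abc|acb|ac,\qquad abcb.
\]
Thus $v_0=(3,3,4,2)$ and $v_0M_\tau=(6,6,8,4)=2v_0$. It follows that $v_s=2^sv_0$ is a left eigenvector of $M_\tau$, in agreement with the known fact that $x$ is $2$-automatic (see \cite{ADQ}).
\end{introexample}

The difficulty of Theorem \ref{thm:main} lies in the implication from \eqref{c:fac} to \eqref{c:eig}. The proof in \cite{KM}, which is the only earlier one we know of, has five external ingredients. A theorem of M\"ullner and Yassawi \cite{MY} replaces the factor by the system of a substitution of constant length. Durand's version of Cobham's theorem \cite{Dur98} matches that length with the growth rate of $\varphi$. Moss\'e's recognizability theorem \cite{Mos} shows that the vectors $v_n$ are divisible by high powers of the length, and an estimate of Durand and Leroy \cite{DL} bounds the quotients. Lastly, a theorem of Byszewski, Konieczny and Krawczyk \cite{BKK} transfers the result to one-sided systems.

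We use none of the five, and we retain only one consequence of automaticity. For a subshift $Y$ and an integer $q\geq1$, let $b_Y(q)$ be the minimum, over $z\in Y$, of the number of distinct blocks $z_{[iq,(i+1)q)}$. If $Y$ is $k$-automatic, then $b_Y$ is bounded on the powers of $k$.

\begin{introtheorem}\label{thm:blocks}
The statements in Theorem \ref{thm:main} are also equivalent to:
\begin{enumerate}[start=6]
\item\label{c:blk} $X$ has an infinite subshift factor $Y$ with $\liminf_{q\to\infty}b_Y(q)<\infty$.
\end{enumerate}
\end{introtheorem}

The idea is as follows. Replace $\varphi$ by a suitable power, take $z\in Y$ with few blocks of length $q$, and let $P_j$ be the set of residues modulo $q$ of the positions at which the image of $\varphi^j(a)$ appears in $z$. These sets decrease with $j$, and they have bounded size once $|\varphi^j(a)|$ is comparable to $q$. Recognizability would say that they shrink to a single point, but this is more than we need. After boundedly many steps two consecutive sets must coincide, and the equality $P_j=P_{j+1}$ already makes $P_j$ invariant under translation by each $|\varphi^j(w)|$. Hence $q$ divides $|P_j|\,v_j$, which leaves finitely many possibilities for $v_j/q$. So two of the vectors $v_j$ are proportional, and \eqref{c:eig} follows by linear algebra.

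This use of the equality $P_j=P_{j+1}$ (Step 3 of Proposition \ref{prop:key}) is the point of the paper, and the surrounding arguments have earlier sources. The plan of bounding normalised length vectors, applying the pigeonhole principle and descending to the index $s$ is that of \cite{KM}. The sufficiency of \eqref{c:eig} is Dekking's construction \cite{Dek}, as adapted to return words in \cite{KM}. Step 1 of Proposition \ref{prop:key} is the usual proof that nonperiodic primitive substitutive sequences avoid high powers \cite{Mos,DHS}. Counts like that of Step 2 occur in Durand's work on factors of linearly recurrent systems \cite{Dur00}, and Moss\'e's proof of recognizability also applies the pigeonhole principle to successive levels of a substitution. For recognizability results in the related setting of constant-length $S$-adic shifts, see Bustos-Gajardo, Ma\~nibo and Yassawi \cite{BMY}.

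\section{A corollary and an example}

The proof also locates the lengths $q$ for which $b_Y(q)$ can be small. We deduce the following statement at the end of Section \ref{sec:proof}.

\begin{corollary}\label{cor:cobham}
Assume that $v_sM_\tau=\lambda v_s$, let $Y$ be an infinite subshift factor of $X$, and let $d\geq1$. There is a finite set $E$ of rational numbers such that every $q$ with $b_Y(q)\leq d$ has the form $e\lambda^n$ with $e\in E$ and $n\geq0$. In particular, if $Y$ is $k$-automatic, then $k$ and $\lambda$ are multiplicatively dependent.
\end{corollary}

If $Y$ is automatic, the assumption on $v_s$ holds by Theorem \ref{thm:main}. Moreover, $\lambda$ is the growth rate of the lengths $|\varphi^n(w)|$, so it is the dominant eigenvalue of the incidence matrix of $\varphi$. The last assertion is thus the case of Durand's theorem \cite{Dur98} that serves as an input in \cite{KM}. For two conjugate systems given by substitutions of constant length, a different short proof is due to Coven, Dykstra and LeMasurier \cite{CDL}.

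\begin{example}
It is shown in \cite{KM} that the system $X$ of the substitution $a\mapsto abbbba$, $b\mapsto aa$ is not automatic, although its maximal equicontinuous factor is the $2$-adic odometer. Here $\R=\{abbbb,a\}$ and
\[
M_\tau=\begin{pmatrix}1&1\\9&1\end{pmatrix},\qquad s=0,\qquad v_0=(5,1),\qquad v_0M_\tau=(14,6),
\]
so \eqref{c:eig} fails. Theorem \ref{thm:blocks} gives the stronger conclusion that $b_Y(q)\to\infty$ for every infinite subshift factor $Y$ of $X$.
\end{example}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:blocks}}\label{sec:proof}

We begin with the definitions and the few facts about return words that we need.

\subsection*{Sequences and systems}
Alphabets are finite. Sequences are indexed by $I$, where $I=\N=\{0,1,\dots\}$ in the one-sided case and $I=\Z$ in the two-sided case. We write $z_{[i,j)}=z_i\cdots z_{j-1}$ and $z_{[i,j]}=z_i\cdots z_j$, and say that these words \emph{appear} in $z$ at position $i$. A sequence $z$ is \emph{periodic} if for some $p\geq1$ we have $z_{i+p}=z_i$ for all $i\in I$. It is \emph{uniformly recurrent} if each of its words reappears with bounded gaps. In that case all points of its orbit closure under the shift contain the same words, and the orbit closure is finite exactly when $z$ is periodic.

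A \emph{factor map} between subshifts is a continuous surjection $\pi$ commuting with the shift. By uniform continuity, $\pi$ is given by a local rule. Composing with a power of the shift if $I=\Z$, we may always assume that the rule has the form
\begin{equation}\label{eq:local}
\pi(z)_i=f(z_{[i,i+r]}),\qquad i\in I,
\end{equation}
for some $r\geq0$. Sliding $f$ along a word $u$ with $|u|>r$ gives a word of length $|u|-r$, which we denote by $f(u)$.

\subsection*{Substitutions}
Morphisms act on sequences letter by letter, with the image of the letter at position $0$ starting at position $0$. A \emph{coding} is a letter-to-letter morphism. For $k\geq2$, a sequence is \emph{$k$-automatic} if it is a coding of a fixed point of a substitution of constant length $k$, and a system is \emph{$k$-automatic} if it is the orbit closure of such a sequence. \emph{Automatic} means $k$-automatic for some $k$. The $(b,c)$ entry of the \emph{incidence matrix} of a substitution counts the occurrences of $b$ in the image of $c$. The substitution is \emph{primitive} if some power of this matrix has only positive entries.

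Let $\varphi$ and $x$ be as in the introduction. The words $\varphi^n(a)$ are prefixes of $x_0x_1\cdots$, and their lengths tend to infinity. Every word of $x$ appears in $\varphi^n(a)$ for all large $n$. This is clear for $I=\N$. For $I=\Z$ the word appears in some $\varphi^m(x_{-1}x_0)$, and we use admissibility and primitivity. By primitivity again, each word of $x$ appears in all the words $\varphi^n(b)$, $b\in\A$, for large $n$. Since $x=\varphi^n(x)$, it follows that $x$ is uniformly recurrent.

\subsection*{Return words}
Cut $x$ in front of every $a$, and let $\mathbf{w}=(w_i)_{i\in I}$ be the sequence of pieces, with $w_0$ starting at position $0$. The set $\R$ of pieces is finite by uniform recurrence. For $w\in\R$ the word $\varphi(w)\varphi(a)$ appears in $x$, and both $\varphi(w)$ and $\varphi(a)$ start with $a$. So cutting $\varphi(w)$ in front of every $a$ gives a word $\tau(w)$ over $\R$. From $\varphi(x)=x$ we get $\tau(\mathbf{w})=\mathbf{w}$, and adding up lengths gives
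\[
v_{n+1}=v_nM_\tau,\qquad n\geq0.
\]
Fix an integer $h\geq1$ such that
\begin{equation}\label{eq:h}
wa\text{ appears in }\varphi^h(a)\text{ for every }w\in\R.
\end{equation}
For each $w'\in\R$ the word $\varphi^h(w')$ starts with $\varphi^h(a)$, so $\tau^h(w')$ contains every return word. Thus all entries of $M_\tau^h$ are positive.

\subsection*{A sufficient condition}
The first proposition is Dekking's construction \cite{Dek}, applied to return words as in \cite{KM}.

\begin{proposition}\label{prop:dekking}
If $v_sM_\tau=\lambda v_s$, then $\lambda$ is an integer, $\lambda\geq2$, and $x$ is $\lambda$-automatic.
\end{proposition}

\begin{proof}
The number $\lambda$ is a positive rational eigenvalue of an integer matrix, hence a positive integer. It is not $1$, because the vectors $v_n$ are unbounded.

For each $w\in\R$ take a word $\sigma(w)$ of length $|\varphi^s(w)|$, using a new letter at every position of every one of these words. Let $\B$ be the set of letters used. As no letter is repeated, there is a coding $\varrho\colon\B\to\A$ with $\varrho\sigma(w)=\varphi^s(w)$ for all $w\in\R$. The hypothesis says that $|\sigma\tau(w)|=\lambda|\sigma(w)|$. So, for the same reason, there is a substitution $\theta\colon\B\to\B^*$ of constant length $\lambda$ with $\theta\sigma(w)=\sigma\tau(w)$ for all $w\in\R$. Then
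\[
\theta\sigma(\mathbf{w})=\sigma\tau(\mathbf{w})=\sigma(\mathbf{w})
\qquad\text{and}\qquad
\varrho\sigma(\mathbf{w})=\varphi^s(x)=x,
\]
so $x$ is a coding of a fixed point of $\theta$.
\end{proof}

\subsection*{A necessary condition}
We now come to the main step.

\begin{proposition}\label{prop:key}
Let $Y$ be an infinite subshift factor of $X$ and let $d\geq1$. There is a finite set $F$ of rational vectors such that, for every sufficiently large $q$ with $b_Y(q)\leq d$, we have $v_{hj}/q\in F$ for some $j\geq0$.
\end{proposition}

\begin{proof}
Let $\pi\colon X\to Y$ be a factor map of the form \eqref{eq:local} and let $y=\pi(x)$. The sequence $y$ is uniformly recurrent and its orbit closure is $Y$, so it is not periodic. Put
\[
\psi=\varphi^h,\qquad C=\max_{b\in\A}|\psi(b)|,\qquad \ell_n=|\psi^n(a)|,\qquad u_n=f(\psi^n(a)),
\]
where $u_n$ is defined once $\ell_n>r$. By \eqref{eq:h},
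\begin{equation}\label{eq:contain}
\psi^n(w)\psi^n(a)\text{ appears in }\psi^{n+1}(a)\qquad\text{for all }w\in\R,\ n\geq0.
\end{equation}
As $\psi^n(w)$ starts with $\psi^n(a)$, we have in particular
\begin{equation}\label{eq:growth}
\ell_n\leq|\psi^n(w)|<\ell_{n+1}\leq C\ell_n.
\end{equation}

Let $q$ satisfy $b_Y(q)\leq d$, and choose $z\in Y$ with at most $d$ distinct blocks $z_{[iq,(i+1)q)}$. Define $n$ by $\ell_n\leq q<\ell_{n+1}$, and assume that $q$ is so large that $n\geq1$ and $\ell_{n-1}>2r$. For $j\geq n$ let
\[
P_j=\{i\bmod q\mid u_j\text{ appears in }z\text{ at position }i\}\subseteq\Z/q\Z.
\]
These sets are nonempty because $z$ contains every word of $y$. Moreover, $P_{j+1}\subseteq P_j$ because $u_j$ is a prefix of $u_{j+1}$.

\smallskip
\noindent\emph{Step 1: distinct occurrences of $u_n$ in $z$ are more than $\ell_{n-1}/2$ apart.}
Suppose that two occurrences are at distance $p$, where $1\leq p\leq\ell_{n-1}/2$. Then any two letters of $u_n$ at distance $p$ are equal. Let $i\in I$. Since $x=\psi^{n-1}(x)$, the word $x_{[i,i+p+r]}$ starts inside an occurrence of some $\psi^{n-1}(w)$, $w\in\R$, which is followed by $\psi^{n-1}(a)$. As $p+r<\ell_{n-1}$, this word appears in $\psi^{n-1}(w)\psi^{n-1}(a)$, and hence in $\psi^n(a)$ by \eqref{eq:contain}. Therefore $y_{[i,i+p]}$ appears in $u_n$, and $y_i=y_{i+p}$. Since $i$ was arbitrary, $y$ is periodic, a contradiction.

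\smallskip
\noindent\emph{Step 2: $|P_n|\leq K$, where $K=2C^2d^2$.}
Since $|u_n|\leq q$, an occurrence of $u_n$ at a position $iq+t$ with $0\leq t<q$ lies inside $z_{[iq,(i+2)q)}$. There are at most $d^2$ words of the latter form. By \eqref{eq:growth} we have $\ell_{n-1}/2>q/(2C^2)$, so by Step 1 each of these words accounts for at most $2C^2$ values of $t$.

\smallskip
\noindent\emph{Step 3: divisibility.}
The $K+1$ sets $P_n\supseteq P_{n+1}\supseteq\dots\supseteq P_{n+K}$ have sizes between $1$ and $K$. Hence $P_j=P_{j+1}$ for some $j$ with $n\leq j<n+K$. Call this set $P$.

Let $w\in\R$ and $p=|\psi^j(w)|$. By \eqref{eq:contain}, the word $\psi^j(a)$ appears in $\psi^{j+1}(a)$ at two positions $t$ and $t+p$. Then $u_j$ appears in $u_{j+1}$ at the same two positions, and so
\[
P_{j+1}+t\subseteq P_j\qquad\text{and}\qquad P_{j+1}+t+p\subseteq P_j.
\]
All these sets have $|P|$ elements, so $P+t=P=P+t+p$. Comparing the sums of the elements of $P+t$ and of $P+t+p$ in $\Z/q\Z$, we obtain
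\begin{equation}\label{eq:div}
|P|\cdot p\equiv0\pmod q.
\end{equation}
On the other hand, $p<\ell_{j+1}\leq C^K\ell_n\leq C^Kq$ by \eqref{eq:growth}. Thus every coordinate $p/q$ of $v_{hj}/q$ is a rational number in $(0,C^K)$ with denominator at most $K$. Neither $C$ nor $K$ depends on $q$, so we may take for $F$ the set of all vectors with such coordinates.
\end{proof}

\begin{remark}
The factor $|P|$ cannot be dropped from \eqref{eq:div}. For the Thue--Morse substitution $a\mapsto ab$, $b\mapsto ba$ and for $q=3\cdot2^m$ we have $b_X(q)\leq8$. However, $\R=\{abb,ab,a\}$ and $v_n=2^n(3,2,1)$, which is never divisible by $q$.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:blocks}]
By Proposition \ref{prop:dekking}, \eqref{c:eig} implies \eqref{c:seq}. By definition, \eqref{c:seq} implies \eqref{c:cod} and \eqref{c:sys}. Each of these two implies \eqref{c:fac}, because the orbit closure of a nonperiodic coding of $x$, and in particular $X$ itself, is an infinite factor of $X$.

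Assume \eqref{c:fac}. The factor $Y$ then contains a sequence $\varrho(z)$, where $\varrho$ is a coding and $z$ is a fixed point of a substitution $\theta\colon\B\to\B^*$ of constant length $k\geq2$. Since $\varrho(z)_{[ik^m,(i+1)k^m)}=\varrho\theta^m(z_i)$, we have $b_Y(k^m)\leq|\B|$ for all $m$. This gives \eqref{c:blk}.

Finally, assume \eqref{c:blk}. For a suitable $d$, Proposition \ref{prop:key} applies to infinitely many $q$, and two of them, $q<q'$, yield the same element of $F$. So there are multiples $m$ and $m'$ of $h$ such that $v_{m'}=\mu v_m$, where $\mu=q'/q>1$. The lengths $|\varphi^n(w)|$ do not decrease with $n$, so $m'>m$. Hence the matrix $N=M_\tau^{m'-m}$ has positive entries, and
\[
v_mN=\mu v_m,\qquad v_{m+1}N=\mu v_{m+1}.
\]
Choose $\lambda$ so that the vector $\xi=v_{m+1}-\lambda v_m$ is nonnegative and has a zero coordinate. Then $\xi N=\mu\xi$ has a zero coordinate too, which by the positivity of $N$ forces $\xi=0$. In other words,
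\[
(v_1-\lambda v_0)M_\tau^m=0.
\]
By the definition of $s$, a row vector annihilated by some power of $M_\tau$ is annihilated by $M_\tau^s$. Therefore $v_sM_\tau=\lambda v_s$, which is \eqref{c:eig}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cobham}]
Fix $w\in\R$. The ratio $|\varphi^n(w)|/\lambda^n$ is constant for $n\geq s$, so it takes finitely many values. By Proposition \ref{prop:key}, for every large $q$ with $b_Y(q)\leq d$ there is an $n$ such that $|\varphi^n(w)|/q$ lies in a fixed finite set. For this $n$, the rational number $q/\lambda^n$ also lies in a fixed finite set. Adding the finitely many remaining values of $q$ to that set gives $E$.

If $Y$ is $k$-automatic, take $d$ with $b_Y(k^m)\leq d$ for all $m$. Two powers $k^m<k^{m'}$ then have the forms $e\lambda^n$ and $e\lambda^{n'}$ with the same $e\in E$, and so $k^{m'-m}=\lambda^{n'-n}$.
\end{proof}

\end{document}
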